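\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A short route to summability and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghara, Mashreghi and Ransford showed that norm convergence of a summability method in a Banach space is equivalent to weak convergence, and to several forms of convergence of the adjoint method. They deduced this from a theorem on finite-rank operators. We give short proofs of both results, independent of one another and with no additional hypotheses. In each case a single inequality turns the weakest of the convergence statements into a uniform bound on the operators, and the other statements follow by density. We also recover the general limitation theorem of the same authors.
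\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $X$ be a Banach space whose elements have formal expansions, such as Taylor or Fourier series, and let $(S_n)$ be the operators obtained by applying a summability method to these expansions. One can ask the method to converge in several senses, for example:
\begin{enumerate}[(1)]
\item $S_nx\to x$ in norm, for each $x\in X$;
\item $S_nx\to x$ weakly, for each $x\in X$;
\item $S_n^*\phi\to\phi$ weak*, for each $\phi$ in the closed span $Z$ of the coefficient functionals.
\end{enumerate}
Each requirement implies the next. Ghara, Mashreghi and Ransford \cite{GMR24} proved that they are all equivalent, and equivalent to norm convergence of the adjoints on $Z$, as soon as some method converges in $X$. Thus the same methods work in $C(\mathbb T)$ and $L^1(\mathbb T)$, in $H^1$ and VMOA, and in the Bergman space $A^1$ and the little Bloch space.

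The proof in \cite{GMR24} truncates the operators $S_n$ and then makes two applications of a theorem on finite-rank operators. That theorem is assembled from four lemmas. They treat weak and weak* convergence separately, and involve a category argument and an approximation of functionals on finite-dimensional subspaces.

The aim of this note is to show that these steps can be omitted. We start from the weakest statement, (3), and extract from it the bound $\sup_n\|S_n\|<\infty$. Norm convergence in $X$ and in $Z$ then follow together. For the finite-rank theorem, the point is that a bound for each individual functional is enough, so there is no need to prove that $Z$ is norming. For the summability theorem, the method that is assumed to converge supplies the bound explicitly, and the finite-rank theorem is not needed at all.

The ingredients are classical. The central role of uniform boundedness is already stressed in \cite{GMR24}, and the passage from finite-dimensional subspaces to their closed span is used there too. Our estimate \eqref{E:key2} is modelled on the textbook proof that the coefficient functionals of a Schauder basis span a norming subspace (see \cite[\S3.2]{AK06}). Summability of biorthogonal expansions goes back to Gelbaum \cite{Ge50} and Kozlov \cite{Ko50}. Multipliers of norming systems were studied by McGivney and Ruckle \cite{MR69}, and the summability of an expansion together with its dual by Ruckle \cite{Ru70}. What is offered here is a simpler derivation of the theorems of \cite{GMR24}, and no result of these papers is assumed.

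The finite-rank theorem is proved in \S\ref{S:operator}, and the equivalence and limitation theorems in \S\ref{S:summability}. Result numbers in \cite{GMR24} refer to the arXiv version.

\section{Operator theory}\label{S:operator}

Throughout, $X$ is a Banach space over $\mathbb R$ or $\mathbb C$, with dual $X^*$ and pairing $\langle\cdot,\cdot\rangle$. Closures are norm closures. We rely on three standard facts.

\begin{enumerate}[(a)]
\item (Banach--Steinhaus) A pointwise bounded sequence of bounded operators on a Banach space is bounded in norm. Weakly convergent sequences in $X$ and weak*-convergent sequences in $X^*$ are bounded.
\item (Hahn--Banach) A closed subspace of a Banach space is weakly closed.
\item If $(T_n)$ is a norm-bounded sequence of operators on a Banach space, then the vectors $x$ with $\|T_nx-x\|\to0$ form a closed subspace.
\end{enumerate}
Fact (c) comes from the inequality $\|T_nx-x\|\le\|T_ny-y\|+(\|T_n\|+1)\|x-y\|$.

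The following result is \cite[Theorem~2.1]{GMR24}.

\begin{theorem}\label{T:operator}
Let $T_0,T_1,\dots$ be bounded operators of finite rank on $X$. Assume that, for all $m,n\ge0$,
\begin{equation}\label{E:invariance}
T_nT_m(X)\subset T_m(X)
\quad\text{and}\quad
T_n^*T_m^*(X^*)\subset T_m^*(X^*).
\end{equation}
Denote by $Y$ the closed span of the subspaces $T_m(X)$, and by $Z$ the closed span of the subspaces $T_m^*(X^*)$. These five conditions are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $T_nx\to x$ weakly for every $x\in X$;
\item $T_nx\to x$ in norm for every $x\in X$;
\item $T_n^*\phi\to\phi$ weak* for every $\phi\in X^*$;
\item $Y=X$, the space $Z$ is weak*-sequentially dense in $X^*$, and $T_n^*\phi\to\phi$ weak* for every $\phi\in Z$;
\item $Y=X$, the space $Z$ is weak*-sequentially dense in $X^*$, and $T_n^*\phi\to\phi$ in norm for every $\phi\in Z$.
\end{enumerate}
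When $X$ is reflexive, one may add to the list:
\begin{enumerate}[\normalfont(i),start=6]
\item $T_n^*\phi\to\phi$ in norm for every $\phi\in X^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (ii)$\Rightarrow$(i)$\Leftrightarrow$(iii), (v)$\Rightarrow$(iv) and (vi)$\Rightarrow$(iii) hold by definition. If (i) and (iii) hold, then each $\phi\in X^*$ is the weak* limit of the sequence $T_n^*\phi\in Z$, and each $x\in X$ is the weak limit of the sequence $T_nx\in Y$. By (b), this gives (iv).

\smallskip

[(iv)$\Rightarrow$(ii) and (v)]: By (a), $K:=\sup_n\|T_n^*|_Z\|$ is finite. Given $\phi\in X^*$, choose a sequence $(\phi_j)$ in $Z$ converging weak* to $\phi$. It is bounded, and
\begin{equation}\label{E:key1}
|\langle x,T_n^*\phi\rangle|
=\lim_j|\langle T_nx,\phi_j\rangle|
\le K\|x\|\sup_j\|\phi_j\|
\qquad(x\in X,~n\ge0).
\end{equation}
So $(T_n^*)$ is pointwise bounded on $X^*$, and (a) yields $\sup_n\|T_n\|=\sup_n\|T_n^*\|<\infty$.

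Next, (iv) says that $T_nx\to x$ in the topology $\sigma(X,Z)$ for all $x\in X$, and equally that $T_n^*\phi\to\phi$ in $\sigma(Z,X)$ for all $\phi\in Z$. Both topologies are Hausdorff, the first because $Z$ is weak*-dense. Hence they agree with the norm topologies on finite-dimensional subspaces. By \eqref{E:invariance}, a vector in $T_m(X)$ or $T_m^*(X^*)$ stays in that finite-dimensional space under every $T_n$ or $T_n^*$ respectively, so for such vectors the convergence is in norm. By (c), norm convergence extends to $Y=X$ and to $Z$.

\smallskip

Finally, if $X$ is reflexive, then $Z$ is weak*-closed by (b). So (v) forces $Z=X^*$, and (vi) follows.
\end{proof}

\begin{remarks}
(1) Inequality \eqref{E:key1} takes the place of \cite[Lemma~2.6]{GMR24}, which says in effect that a weak*-sequentially dense subspace is norming. Results of that kind go back to Banach; see the survey \cite{Os01}.

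(2) The proof shows that (i)--(iv) are equivalent under the first inclusion in \eqref{E:invariance} alone. The second cannot be dropped for (v). On real $\ell^2$, with unit vectors $u_0,u_1,\dots$, let $T_nx:=\sum_{k\le n}x_ku_k+x_{n+1}u_0$. The first inclusion and (ii) hold, and $Z=\ell^2$, but $T_n^*u_0=u_0+u_{n+1}$. This is essentially the adjoint of an example in \cite[\S2]{GMR24}.
\end{remarks}

\section{Summability}\label{S:summability}

Apart from facts (a)--(c), nothing in \S\ref{S:operator} is used in this section.

\subsection{The basic set-up}

Fix vectors $e_k\in X$ and functionals $\psi_k\in X^*$ $(k\ge0)$ such that $\langle e_j,\psi_k\rangle\ne0$ exactly when $j=k$. From now on,
\[
Y:=\overline{\spn\{e_k:k\ge0\}},
\qquad
Z:=\overline{\spn\{\psi_k:k\ge0\}},
\qquad
P_kx:=\frac{\langle x,\psi_k\rangle}{\langle e_k,\psi_k\rangle}e_k.
\]
Call a scalar matrix $A=(a_{nk})_{n,k\ge0}$ \emph{admissible} if $\sum_k|a_{nk}|\|P_k\|<\infty$ for every~$n$. Its summation operators are $S_n^A:=\sum_ka_{nk}P_k$. This series and its adjoint converge in operator norm, so
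\begin{gather}
S_n^Ae_k=a_{nk}e_k,
\qquad
(S_n^A)^*\psi_k=a_{nk}\psi_k,\label{E:eigen}\\
S_n^A(X)\subset Y,
\qquad
(S_n^A)^*(X^*)\subset Z.\label{E:range}
\end{gather}

\subsection{The main equivalence}

The next theorem is \cite[Theorem~3.1]{GMR24}, with a condition (0) added to the list. This condition organizes the proof.

\begin{theorem}\label{T:equivalence}
Assume that, for some admissible matrix $A^0$, we have $S_n^{A^0}x\to x$ (weakly or in norm) for every $x\in X$. Let $A$ be any admissible matrix, and put $S_n:=S_n^A$. These conditions are equivalent:
\begin{enumerate}[\normalfont(i)]
\item[\normalfont(0)] $\sup_n\|S_n\|<\infty$, and $\lim_na_{nk}=1$ for every $k$;
\item $S_nx\to x$ weakly for every $x\in X$;
\item $S_nx\to x$ in norm for every $x\in X$;
\item $S_n^*\phi\to\phi$ weak* for every $\phi\in X^*$;
\item $S_n^*\phi\to\phi$ weak* for every $\phi\in Z$;
\item $S_n^*\phi\to\phi$ in norm for every $\phi\in Z$.
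\end{enumerate}
When $X$ is reflexive, one may add to the list:
\begin{enumerate}[\normalfont(i),start=6]
\item $S_n^*\phi\to\phi$ in norm for every $\phi\in X^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $R_m:=S_m^{A^0}$. Since $R_mx\to x$ weakly for all $x$, we have $M:=\sup_m\|R_m\|<\infty$ by (a), and $Y=X$ by \eqref{E:range} and (b). The implications (ii)$\Rightarrow$(i)$\Leftrightarrow$(iii)$\Rightarrow$(iv) and (v)$\Rightarrow$(iv) hold by definition.

\smallskip

[(iv)$\Rightarrow$(0)]: Taking $\phi=\psi_k$ and using \eqref{E:eigen} gives $a_{nk}\to1$. By (a), the number $K:=\sup_n\|S_n^*|_Z\|$ is finite. For $x\in X$ and $\phi\in X^*$, we have $R_m^*\phi\in Z$ by \eqref{E:range}, and so
\begin{equation}\label{E:key2}
|\langle S_nx,\phi\rangle|
=\lim_m|\langle R_mS_nx,\phi\rangle|
=\lim_m|\langle x,S_n^*R_m^*\phi\rangle|
\le KM\|x\|\|\phi\|.
\end{equation}
Thus $\|S_n\|\le KM$ for all $n$.

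\smallskip

[(0)$\Rightarrow$(ii) and (v)]: By \eqref{E:eigen}, $S_ne_k\to e_k$ and $S_n^*\psi_k\to\psi_k$ in norm for each $k$. By (c), norm convergence extends to $Y=X$ and to $Z$.

\smallskip

Finally, if $X$ is reflexive, then each $\phi\in X^*$ is the weak limit of $R_m^*\phi\in Z$. Hence $Z=X^*$ by (b), and (vi) is the same as (v).
\end{proof}

\begin{remarks}
(1) It is noted in \cite{GMR24} that (i)$\Leftrightarrow$(ii)$\Leftrightarrow$(iii)$\Rightarrow$(iv)$\Leftrightarrow$(v) even if no matrix $A^0$ is given. This too follows from the proof. Under any of (i)--(iii), we may take $A^0=A$. Under (iv), we obtain $a_{nk}\to1$ and $K<\infty$ without using $A^0$, and (c), applied to the operators $S_n^*|_Z$ on $Z$, gives (v).

(2) The only property of $S_n$ that we used is \eqref{E:eigen}. The theorem therefore holds for any bounded operators $S_n$ satisfying these relations, whether or not $A$ is admissible. This includes non-compact operators, such as rotations of $C(\mathbb T)$, which cannot be approximated in norm by finite-rank truncations.

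(3) Applied to a single bounded operator $S$ on $X$, the calculation \eqref{E:key2} gives
\[
\|S^*|_Z\|\le\|S\|\le M\|S^*|_Z\|.
\]
So the norms of the summation operators on $X$ and on $Z$ grow at the same rate when the method diverges. They are equal if $M=1$, as for the Fej\'er means in $C(\mathbb T)$.
\end{remarks}

\subsection{The limitation theorem}

The other abstract result behind the applications in \cite{GMR24} is \cite[Theorem~3.2]{GMR24}. It can also be checked on the vectors $e_k$.

\begin{theorem}\label{T:limitation}
Let $A$ be an admissible matrix such that $S_n^Ax\to x$ (weakly or in norm) for every $x\in X$. Let $(b_{jn})$ be a scalar matrix such that $B_j:=\sum_n|b_{jn}|<\infty$ and $\sum_nb_{jn}a_{nk}=\delta_{jk}$ for all $j,k\ge0$. Then $C:=\sup_n\|S_n^A\|$ is finite, and
\[
\frac{\|e_j\|\|\psi_j\|}{|\langle e_j,\psi_j\rangle|}\le CB_j
\qquad(j\ge0).
\]
\end{theorem}

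\begin{proof}
As before, $C<\infty$ by (a), and $Y=X$ by \eqref{E:range} and (b). The series $\sum_nb_{jn}S_n^A$ therefore converges to an operator of norm at most $CB_j$. By \eqref{E:eigen}, this operator sends $e_k$ to $\delta_{jk}e_k$. It thus agrees with $P_j$ on $Y=X$. The left-hand side of the stated inequality is $\|P_j\|$.
\end{proof}

\begin{remark}
The identity $\sum_nb_{jn}S_n^A=P_j$ is the one used in \cite{GMR24}, where it is obtained by interchanging two summations. Testing it on the $e_k$ avoids having to justify that interchange.
\end{remark}

\end{document}
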